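\documentclass[11pt,draftcls,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\def\prob{\mathbb{P}}

\title{Opportunistic Relay Networks: A Short Derivation of the Diversity-Multiplexing Tradeoff}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Abouelseoud and Nosratinia found the diversity-multiplexing tradeoff (DMT) of opportunistic access in several networks with one half-duplex relay, through separate calculations for each network and protocol. This work obtains their results from one argument. For each protocol, the outage of an access mode implies two linear inequalities on the link exponents. Adding these over the modes gives the exact DMT, whether or not the modes share links. In particular, compress-forward meets the genie-aided bound in the multiple-access relay channel and in the $n\times n$ networks, and selection by the best direct link is optimal in the multiple-access relay channel. No conditional distribution is calculated and no known DMT is assumed. The argument also extends the shared relay and X-relay results to any number of users, and corrects the optimal dynamic decode-forward DMT of the X-relay channel.
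\end{abstract}

\section{Introduction}

A fading network with several ways to carry its traffic can gain diversity by using whichever is best at the moment. Familiar instances are user selection~\cite{Knopp} and relay selection~\cite{Bletsas}, where the alternatives are typically independent. Abouelseoud and Nosratinia~\cite{AN} studied the harder situation in which the alternatives, called access modes, have links in common. They treated amplify-forward (AF), decode-forward (DF), non-orthogonal AF (NAF), dynamic DF (DDF) and compress-forward (CF) relaying.

Their analysis orders the modes and calculates the outage of each one given the outage of its predecessors. It builds on the single-relay tradeoffs of Laneman et al.~\cite{Laneman}, Azarian et al.~\cite{Azarian}, and Yuksel and Erkip~\cite{Yuksel}. It requires conditional densities, an antenna selection bound, and a new optimization for most combinations of network and protocol. For DDF in the two-user multiple-access relay channel, for example, the optimization is split into eight regions.

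Two observations remove this work. First, the high-SNR outage region of every protocol above, including the curved region of DDF, can be replaced by two linear inequalities without changing the answer. Second, linear inequalities can be added. A link shared by $q$ modes then simply appears $q$ times in a sum. The results are as follows.
\begin{itemize}
\item Theorem~\ref{thm:main} is a single formula for the on/off relay and for the interference, multiple-access, broadcast, X-relay and gateway channels. It contains Theorem~1 of~\cite{AN} and the optimality of CF, which is the main conclusion announced there.
\item Corollaries~\ref{cor:best} and~\ref{cor:few} establish the optimality of the simple selection rules.
\item Theorem~\ref{thm:src} applies the same proof to the shared relay channel. It contains Theorems~2--4 of~\cite{AN}.
\item A few side statements of~\cite{AN} are corrected in Remarks~\ref{rem:src}--\ref{rem:naf}. Numbering refers to the arXiv version.
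\end{itemize}

Several ingredients are standard. Lemma~\ref{lem:loss} is a form of the outage exponent principle of Zheng and Tse~\cite{Zheng}, applied to relays in~\cite{Azarian}. Constant-gap approximation of relaying rates is used in~\cite{Pawar,Kolte,Cardone}. The closest argument is that of Pawar et al.~\cite{Pawar}, who use the CF inequality of Lemma~\ref{lem:test} for a single quantize-and-map relay, and who bound a multi-relay cut by an average of link exponents. The summation over modes is the usual duality between vertex covers and fractional matchings; a related min-cut description of maximum diversity appears in~\cite{Sreeram}. What this work adds is the common linear test, notably for DDF, and its use on dependent modes.

Section~\ref{sec:model} gives the model, and Section~\ref{sec:basic} proves the general formula. Sections~\ref{sec:irc}--\ref{sec:x} apply it to the individual networks, and Section~\ref{sec:end} concludes. The Appendix verifies the rate approximations.

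\section{System Model}
\label{sec:model}

We use the model of~\cite{AN}. Nodes have one antenna, the relay is half-duplex, noise has unit variance, and each transmitter has short-term power $\rho$. The $L$ link coefficients $h_\ell$ are independent $\mathcal{CN}(0,1)$ variables, constant over a codeword and available for mode selection. The target rate is $R=r\log\rho$ with $r>0$, and logarithms are to base 2. As in~\cite{AN}, codewords are long and diversity is measured by outage:
\[
d(r)=-\lim_{\rho\to\infty}\frac{\log P_{\rm out}}{\log\rho}.
\]
The value at $r=0$ is understood as a limit. Under optimal selection, the network is in outage exactly when all of its modes are.

The {\em strength} of link $\ell$ is $X_\ell=(\log(\rho|h_\ell|^2))^+/\log\rho$, and we call $1-X_\ell$ its {\em loss}. For $0\le x\le1$ we have $\prob(X_\ell\le x)=1-\exp(-\rho^{x-1})$, so
\begin{equation}
\tfrac12\rho^{x-1}\le\prob(X_\ell\le x)\le\rho^{x-1}.
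\label{eq:cdf}
\end{equation}

\begin{definition}
Let $\Phi:[0,\infty)^L\to[0,\infty)$ be continuous and nondecreasing, with $\Phi(\lambda x)=\lambda\Phi(x)$ for $\lambda\ge0$. A mode or network has {\em rate exponent} $\Phi$ if, for some constant $K$, it is in outage whenever $\Phi(X)\log\rho\le R-K$ and is not in outage whenever $\Phi(X)\log\rho\ge R+K$.
\end{definition}

The rate exponent of a network under optimal selection is thus the maximum of those of its modes.

A relay-assisted mode uses a source-relay, a relay-destination and a direct link. Denote their strengths by $a,b,c$, respectively, and let $w=\min(a,b)$. Table~\ref{tab} lists the rate exponent $F(a,b,c)$ of each protocol; the Appendix derives these from the mutual informations. In on/off relaying, the source may use the whole interval without the relay. In NAF, the relay gain is free subject to the power constraint, as in~\cite{Azarian}. In CF, the relay listens for half the interval. The genie gives the message to the relay, and so bounds every protocol from above.

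\begin{table}[ht]
\caption{Rate exponents, and the parameters of Lemma~\ref{lem:test} for $0<r<1$. For $r\ge1$, set $\sigma=\theta=\kappa=0$.}
\label{tab}
\centering
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{l|c|c|c|c}
Protocol & $F(a,b,c)$ & $\sigma$ & $\theta$ & $\kappa$\\ \hline
Two-hop DF, no direct link & $w/2$ & $0$ & $(1-2r)^+$ & $0$\\
Orthogonal AF or DF, always on & $\max(c,w)/2$ & $(1-2r)^+$ & $(1-2r)^+$ & $0$\\
On/off AF or DF; NAF & $\max(c,w/2)$ & $1-r$ & $(1-2r)^+$ & $0$\\
CF & $\max(c,(c+w)/2)$ & $1-r$ & $1-r$ & $1$\\
DDF & $\max\big(c,\max_{0\le t\le1}\min(ta,\,tc+(1-t)b)\big)$ & $1-r$ & $1-r$ & $\frac{r}{1-r}$\\
Genie & $\max(c,b)$ & $1-r$ & $1-r$ & $0$
\end{tabular}
\end{table}

\section{Basic Results for DMT Analysis}
\label{sec:basic}

The first lemma identifies the diversity with the least total loss that causes an outage. It is the only place where probabilities are estimated.

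\begin{lemma}
\label{lem:loss}
A network with rate exponent $\Phi$ has $d(r)=D$, where
\[
D=\min\Big\{\sum_\ell(1-x_\ell)\;:\;x\in[0,1]^L,\ \Phi(x)\le r\Big\}.
\]
\end{lemma}

\begin{IEEEproof}
Let $\epsilon=K/R$, with $\rho$ large enough that $\epsilon<1$. Note that $\rho^\epsilon$ is constant. If $x$ is a minimizer, then $X\le(1-\epsilon)x$ (coordinatewise) forces an outage. By~\eqref{eq:cdf}, $P_{\rm out}\ge2^{-L}\rho^{-D-\epsilon L}$.

Conversely, let $Y_\ell=\min(X_\ell,1)$. In an outage, $\Phi(Y/(1+\epsilon))\le r$, hence $\sum_\ell(1-Y_\ell)\ge D-\epsilon L$. By~\eqref{eq:cdf},
\[
\mathbb{E}\,\rho^{1-Y_\ell}=1+\ln\rho\int_0^1\rho^s\,\prob(Y_\ell<1-s)\,ds\le1+\ln\rho .
\]
Independence of the links and Markov's inequality give $P_{\rm out}\le(1+\ln\rho)^L\rho^{-D+\epsilon L}$.
\end{IEEEproof}

The second lemma is the linear test.

\begin{lemma}
\label{lem:test}
For $(a,b,c)\in[0,1]^3$, let $u=1-c$ be the direct loss and $v=(1-a)+(1-b)$ the relay loss. For every row of Table~\ref{tab}, $F(a,b,c)\le r$ implies
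\begin{equation}
u\ge\sigma\qquad\text{and}\qquad v+\kappa(u-\sigma)\ge\theta .
\label{eq:test}
\end{equation}
When $a=1$, the converse also holds.
\end{lemma}

\begin{IEEEproof}
For $r\ge1$ both conditions always hold, so let $r<1$. For the rows other than DDF, $F\le r$ is precisely~\eqref{eq:test} with $v$ replaced by $1-w$, or by $1-b$ for the genie. Both of these are at most $v$, and both equal $v$ when $a=1$.

For DDF, $F\le r$ means that $c\le r$ and that no $t$ has both $ta>r$ and $tc+(1-t)b>r$. Assume $c\le r$. If $w\le r$, there is no such $t$. If $w>r$, then $tc+(1-t)b$ decreases in $t$, so the condition is that it be at most $r$ at $t=r/a$. This rearranges to $(a-r)(b-r)\le r(r-c)$. With $\alpha=1-a$, $\beta=1-b$ and $\sigma=1-r$, we conclude that $F\le r$ is equivalent to
\[
u\ge\sigma\qquad\text{and}\qquad(\sigma-\alpha)^+(\sigma-\beta)^+\le r(u-\sigma).
\]
The product is at least $\sigma(\sigma-\alpha-\beta)^+=\sigma(\sigma-v)^+$, with equality when $\alpha=0$. Dividing by $\sigma$ gives both assertions.
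\end{IEEEproof}

\begin{definition}
An {\em $(m,k)$ network} has $m$ relay-assisted modes, each with its own direct link. There are $k$ relay-destination links, each used by exactly $q=m/k$ modes. Each source-relay link is used by at most $q$ modes.
\end{definition}

\begin{theorem}
\label{thm:main}
Under optimal selection, an $(m,k)$ network has
\begin{equation}
d(r)=m\sigma+\frac{m\theta}{\max(q,\kappa)} .
\label{eq:main}
\end{equation}
\end{theorem}

\begin{IEEEproof}
We apply Lemma~\ref{lem:loss}. Suppose every mode $e$ has $F\le r$. Let $V$ be the total loss of the links into and out of the relay, and let $Z=\sum_e(u_e-\sigma)\ge0$. No link is used more than $q$ times, so adding the second inequality of~\eqref{eq:test} over the modes gives
\[
m\theta\le qV+\kappa Z\le\max(q,\kappa)\,(V+Z).
\]
The total loss $m\sigma+Z+V$ is therefore at least the right side of~\eqref{eq:main}.

To attain this value, give every source-relay link zero loss, so that~\eqref{eq:test} is sufficient for $F\le r$. If $\kappa\le q$, give each direct link loss $\sigma$ and each relay-destination link loss $\theta$. If $\kappa>q$, give each direct link loss $\sigma+\theta/\kappa$ and the other links zero loss. The latter case arises only for DDF with $\frac12<r<1$, where $\sigma+\theta/\kappa=(1-r)/r<1$. Both points thus lie in $[0,1]^L$.
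\end{IEEEproof}

Substituting from Table~\ref{tab}, the theorem reads
\begin{equation}
d(r)=\begin{cases}
k(1-2r)^+ & \text{two-hop DF},\\
(m+k)(1-2r)^+ & \text{orthogonal AF or DF, always on},\\
m(1-r)^++k(1-2r)^+ & \text{on/off AF or DF, and NAF},\\
\min(m+k,\,m/r)\,(1-r)^+ & \text{DDF},\\
(m+k)(1-r)^+ & \text{CF, and the genie}.
\end{cases}
\label{eq:list}
\end{equation}
In particular, {\em CF meets the genie-aided bound in every $(m,k)$ network}. Simpler selection rules need no further calculation.

\begin{corollary}
\label{cor:best}
In any $(m,k)$ network, selecting the mode with the strongest direct link gives the DMT~\eqref{eq:list} with $k$ replaced by $1$.
\end{corollary}

\begin{IEEEproof}
The rule does not look at the relay links. The three gains of the selected mode therefore have the same joint law as in the $(m,1)$ network whose modes all share both relay links. In that network the rule has rate exponent $F(a,b,\max_ec_e)=\max_eF(a,b,c_e)$, the same as optimal selection.
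\end{IEEEproof}

\begin{corollary}
\label{cor:few}
Consider on/off AF or DF, NAF, CF or DDF. Suppose the relay may assist only $k$ fixed modes with pairwise disjoint links, and the other $m-k$ modes use their direct links alone. Then $d(r)=m\sigma+k\theta/\max(1,\kappa)$. This equals the optimum~\eqref{eq:main} whenever $\kappa\le1$.
\end{corollary}

\begin{IEEEproof}
The minimization in Lemma~\ref{lem:loss} separates over disjoint sets of links. The assisted modes form a $(k,k)$ network. Each other mode has rate exponent $c$ and contributes $(1-r)^+=\sigma$.
\end{IEEEproof}

\section{Opportunistic On/Off Relay and Interference Relay Channel}
\label{sec:irc}

The three-node relay channel is a $(1,1)$ network. With on/off AF or DF, equation~\eqref{eq:list} gives
\[
d(r)=(1-r)^++(1-2r)^+,
\]
which is Theorem~1 of~\cite{AN}.

The interference relay channel has $n$ source-destination pairs, one of which is active at a time. It is an $(n,n)$ network. Its DMT is $n(1-r)^++n(1-2r)^+$ under on/off AF or DF and under NAF, and $\min(2n,n/r)(1-r)^+$ under DDF. CF attains the genie-aided bound $2n(1-r)^+$. By Corollary~\ref{cor:best}, DDF with selection by the direct links gives $\min(n+1,n/r)(1-r)^+$. These are the tradeoffs of~\cite[Sec.~V]{AN}.

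\section{Opportunistic Shared Relay Channel}
\label{sec:src}

This channel has the $n$ relay-assisted modes of the preceding section and one more. In the extra mode the relay is silent, and all sources transmit at rate $R/n$ over non-interfering direct links. Its rate exponent is $n\min_ic_i$.

\begin{theorem}
\label{thm:src}
Let $\bar\kappa=\max(1,\kappa)$. The opportunistic shared relay channel has
\begin{equation}
d(r)=(n-1)\Big(\sigma+\frac{\theta}{\bar\kappa}\Big)+\Big(1-\frac rn\Big)^++\frac1{\bar\kappa}\Big(\theta-\kappa r\Big(1-\frac1n\Big)\Big)^+ .
\label{eq:src}
\end{equation}
\end{theorem}

\begin{IEEEproof}
In Lemma~\ref{lem:loss}, the extra mode adds the constraint that some direct loss be at least $\sigma'=(1-r/n)^+$. By symmetry, let this be the loss of pair~1. The pairs have disjoint links and can be minimized separately. Each of pairs $2,\ldots,n$ contributes $\sigma+\theta/\bar\kappa$, by Theorem~\ref{thm:main} with $m=k=1$.

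Since $\sigma'\ge\sigma$, the constraint $u\ge\sigma'$ together with~\eqref{eq:test} is again~\eqref{eq:test}, with $\sigma$ replaced by $\sigma'$ and $\theta$ by $\theta'=(\theta-\kappa(\sigma'-\sigma))^+$. The proof of Theorem~\ref{thm:main} then shows that pair~1 contributes $\sigma'+\theta'/\bar\kappa$. Its minimizer is still in the unit cube, because $\theta'\le\theta$ and, if $\kappa>1$, $\sigma'+\theta'/\kappa=\max(\sigma',\sigma+\theta/\kappa)\le1$. Finally, $\sigma'-\sigma=r(1-1/n)$ whenever $\kappa\ne0$.
\end{IEEEproof}

For the genie, equation~\eqref{eq:src} gives $(1-r/n)^++(2n-1)(1-r)^+$. The upper bound of~\cite[Theorem~2]{AN} follows, and it is the exact genie-aided DMT. For $n=2$, NAF gives
\[
d(r)=(1-r)^++2(1-2r)^++(1-r/2)^+,
\]
and DDF gives
\[
d(r)=\begin{cases}
3(1-r)+\big(1-\frac r2\big)-\frac{r^2}{2(1-r)}, & 0<r\le\frac12,\\
2\,\frac{1-r}{r}, & \frac12<r\le2-\sqrt2,\\
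\frac{1-r}{r}+1-\frac r2, & 2-\sqrt2<r\le1,\\
1-\frac r2, & 1<r\le2.
\end{cases}
\]
These are Theorems~3 and~4 of~\cite{AN}.

\begin{remark}
\label{rem:src}
For $n=2$, CF gives $2(1-r)^++(1-r/2)^++(1-3r/2)^+$. This is also the sum of the three terms found in~\cite[App.~G]{AN}. For $\frac23<r<1$ it exceeds $\max(4(1-r),1-r/2)$, which the main text there calls optimal. Likewise, always-on orthogonal relaying gives $3(1-2r)^++(1-r/2)^+$, where a remark in~\cite[Sec.~VI]{AN} has the coefficient $2$.
\end{remark}

\section{Opportunistic Multiple Access and Broadcast Relay Channels}
\label{sec:marc}

The multiple-access relay channel with $n$ sources is an $(n,1)$ network. Its DMT is $(n+1)(1-2r)^+$ under always-on AF or DF, $n(1-r)^++(1-2r)^+$ under NAF, and $\min(n+1,n/r)(1-r)^+$ under DDF. CF attains the genie-aided bound $(n+1)(1-r)^+$. Since $k=1$, Corollary~\ref{cor:best} shows that {\em selection by the best direct link is DMT-optimal for every one of these protocols}.

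One bit per source is often enough for the selection. Let each bit tell whether the direct link supports $R$. Use such a link if there is one, and otherwise let the relay assist source~1. By Corollary~\ref{cor:few}, this is optimal for on/off AF or DF, NAF and CF, and for DDF when $r\le\frac12$.

The broadcast relay channel is the same network with $a$ and $b$ exchanged. The proof of Lemma~\ref{lem:test} shows that the condition $F\le r$ is symmetric in $a$ and $b$ for every row except the genie. For the upper bound, use instead a genie that passes the relay's observation to the destination, with rate exponent $\max(c,a)$. All of the above results then carry over.

\begin{remark}
With on/off AF or DF, the DMT is $n(1-r)^++(1-2r)^+$. The corresponding remark in~\cite[Sec.~VII]{AN} prints $(1-r/2)^+$ for the second term, which would exceed the genie-aided bound.
\end{remark}

\section{Opportunistic X-Relay and Gateway Channels}
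\label{sec:x}

In the X-relay channel, each of $n$ sources has a message for each of $n$ destinations. It is an $(n^2,n)$ network, so CF attains the genie-aided bound $(n^2+n)(1-r)^+$. On/off AF or DF and NAF give $n^2(1-r)^++n(1-2r)^+$. The simplified scheme of~\cite[Sec.~VIII]{AN}, where $n=2$, restricts the relay to $n$ disjoint pairs. By Corollary~\ref{cor:few}, it is optimal for all of these protocols.

\begin{remark}
For DDF with $n=2$ and $\frac12<r<1$, Corollary~\ref{cor:few} gives the value $2(1-r)+2(1-r)/r$ found in~\cite{AN} for the simplified scheme. That value is also claimed there to be optimal. However, the optimum~\eqref{eq:list} is $\min(6,4/r)(1-r)$, which is strictly larger. At $r=\frac23$ the two values are $\frac53$ and $2$.
\end{remark}

The gateway channel has $n$ pairs and no direct links. The two-hop row of Table~\ref{tab} ignores $c$, so~\eqref{eq:list} applies with $m=k=n$ and gives $d(r)=n(1-2r)^+$. Suppose each destination reports only whether its hop supports the rate. The relay knows its incoming links, so it still finds a working pair whenever one exists. One-bit feedback therefore leaves the outage event unchanged.

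\section{Conclusion}
\label{sec:end}

At high SNR, each protocol considered here is summarized by three numbers $\sigma,\theta,\kappa$. The opportunistic tradeoffs of~\cite{AN} follow by adding one linear inequality over the access modes and exhibiting a point of equality. Dependence among the modes enters only through the number of modes that share a link.

\appendix[Rate Exponents of the Protocols]

Let $A,B,C$ be the values of $\rho|h|^2$ on the source-relay, relay-destination and direct links. Write $W=\min(A,B)$ and $\psi(x)=\log(1+x)$. Up to a bounded error, $\psi$ of a link SNR is its strength times $\log\rho$, and $\psi$ of a sum is the largest $\psi$ of its terms. We also use, for $S>0$,
\begin{equation}
\frac{S+W}{2}\;\le\;S+\frac{AB}{S+A+B}=\frac{(S+A)(S+B)}{S+A+B}\;\le\;S+W .
\label{eq:hm}
\end{equation}
Put $f=AB/(1+A+B)$. By~\eqref{eq:hm} with $S=1$, $\psi(f)$ is within one bit of $\psi(W)$.

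{\em Two-hop DF and the genie.} The rates are $\frac12\psi(W)$ and $\psi((\sqrt B+\sqrt C)^2)$, with exponents $w/2$ and $\max(b,c)$. Without coherent combining the genie rate is $\psi(B+C)$, which has the same exponent.

{\em Orthogonal AF and DF~\cite{Laneman}.} The AF rate is $\frac12\psi(C+f)$. The DF rate is $\frac12\psi(B+C)$ if $\frac12\psi(A)\ge R$, and $\frac12\psi(2C)$ otherwise. Thus DF succeeds if $\frac12\psi(\max(C,W))\ge R$, and fails if this quantity is below $R-\frac12$. Both protocols have exponent $\max(c,w)/2$. The on/off option adds the rate $\psi(C)$, which gives $\max(c,w/2)$.

{\em DDF~\cite{Azarian}.} The relay listens for the fraction $t=\min(1,R/\psi(A))$, and the mode succeeds when $t\psi(C)+(1-t)\psi(B+C)\ge R$. The left side is nonincreasing in $t$, so success is equivalent to
\[
\max\Big(\psi(C),\ \max_{0\le t\le1}\min\big(t\psi(A),\ t\psi(C)+(1-t)\psi(B+C)\big)\Big)\ge R .
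\]
This gives the entry of Table~\ref{tab} with $\max(b,c)$ in place of $b$. The two expressions agree, since both equal $c$ when $b<c$.

{\em CF.} We use the coding theorem of Cover and El Gamal~\cite[Theorem~6]{Cover}, in its usual Gaussian form~\cite{Host}. For independent source and relay inputs $X_s,X_r$, and a quantization $\hat Y_r$ of the relay's observation $Y_r$, rates below $I(X_s;Y_d,\hat Y_r|X_r)$ are achievable if $I(Y_r;\hat Y_r|X_r,Y_d)\le I(X_r;Y_d)$. Apply this to pairs of channel uses, with the relay listening in the first and transmitting in the second. Take Gaussian inputs and Gaussian quantization noise of variance $Q$. The constraint is
\[
\psi\Big(\frac{1+A/(1+C)}{Q}\Big)\le\psi\Big(\frac{B}{1+C}\Big),
\]
so the finest permitted quantization has $Q=(1+A+C)/B$. The rate per channel use is
\[
\tfrac12\psi(C)+\tfrac12\psi\Big(C+\frac{A}{1+Q}\Big)=\tfrac12\psi(C)+\tfrac12\log\Big(1+C+\frac{AB}{1+C+A+B}\Big).
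\]
By~\eqref{eq:hm} with $S=1+C$, its exponent is $(c+\max(c,w))/2$.

{\em NAF~\cite{Azarian}.} Let $G$ be the power gain from the relay's input to the destination. The power constraint is $0\le G\le B/(1+A)$. After noise whitening and removal of phases, two channel uses form a lower triangular $2\times2$ channel. Its diagonal entries are $\sqrt C$ and $\sqrt{C/(1+G)}$, and its off-diagonal entry is $\sqrt{GA/(1+G)}$. The rate is $\frac12\log\Delta$, where
\[
\Delta=(1+C)\Big(1+\frac{C}{1+G}\Big)+\frac{GA}{1+G}.
\]
Every admissible $G$ has $\Delta\le(1+C)^2+f$. Zero gain gives $\Delta=(1+C)^2$, and full gain gives $\Delta\ge1+f$. The exponent is therefore $\max(c,w/2)$, and these two gains suffice to attain it.

\begin{remark}
\label{rem:naf}
The signal model in~\cite[Sec.~V]{AN} displays the full gain, while the NAF tradeoffs there are calculated from the results of~\cite{Azarian}. The freedom to reduce the gain is needed for those tradeoffs to hold. To see this, fix the gain at its maximum and let $r=\frac14$. For large $\rho$, the event $A,C\le\sqrt\rho/4$, $B\ge\rho$ gives $G\ge C$ and $\Delta\le2(1+C)+A<\sqrt\rho$, which is an outage. This event has probability of order $\rho^{-1}$, so the single-relay diversity would be at most $1$ rather than $\frac54$.
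\end{remark}

\end{document}
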